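\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Gabor frames and generalised modulation spaces]{A short proof of the Gabor frame characterisation of generalised modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

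\begin{abstract}
Debrouwere and Prangoski used Gabor frames to characterise the modulation spaces built on translation-modulation invariant Banach spaces of distributions and on their duals. We give a short proof of their theorem, for the same spaces, lattices and windows. The continuity of the analysis operator, the continuity of the synthesis operator and the Ces\`aro summability of Gabor series all come from a single estimate, which follows from the inversion formula for the short-time Fourier transform and the positivity of the Fej\'er kernel. We also show that the window classes in the theorem are exactly weighted modulation spaces $M^{1,1}_w$.
\end{abstract}
\maketitle

\section{Introduction}
The modulation spaces of Feichtinger \cite{Feichtinger1983} measure a distribution by the norm of its short-time Fourier transform (STFT) in a function space $F$ on $\R^{2n}$. When $F$ is solid and translation invariant, the coorbit theory of Feichtinger and Gr\"ochenig \cite{F-G1,Grochenig1991} describes the resulting space $\MM^F=\MM[F]$ by the size of Gabor coefficients; see also \cite[Chapter 12]{Grochenig}. That theory works with pointwise majorants of the STFT, and solidity is what turns them into norm estimates.

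Dimovski, Pilipovi\'c, Prangoski and Vindas \cite{D-P-P-V} allowed $F$ to be any \emph{translation-modulation invariant Banach space of distributions} (TMIB), or the dual of one (DTMIB). This class contains Fourier--Lebesgue spaces and completed tensor products of Lebesgue spaces, which need not be solid. Debrouwere and Prangoski \cite{D-P} showed that $\MM^F$ still has a Gabor frame characterisation, provided that the coefficient space keeps track of phases and the series are summed in the sense of Ces\`aro. The purpose of this article is to give a short proof of their result.

To state it, let $\pi(x,\xi)=M_\xi T_x$ denote the time-frequency shifts, and let
$$
T^\sigma_{(x,\xi)}G(t,\eta)=G(t-x,\eta-\xi)e^{-2\pi i x\cdot(\eta-\xi)}
$$
be the twisted translation on $\R^{2n}$. Take a lattice $\Lambda$ in $\R^{2n}$ and a non-zero $\chi\in\DD(\R^{2n})$ whose translates along $\Lambda$ have disjoint supports. The coefficient space of \cite{D-P} is
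$$
F^\sigma_d(\Lambda)=\Big\{c\in\C^\Lambda \,\Big|\, S_\chi c:=\sum_{\lambda\in\Lambda}c_\lambda T^\sigma_\lambda\chi\in F\Big\},\qquad \|c\|_{F^\sigma_d(\Lambda)}=\|S_\chi c\|_F.
$$
The windows are described by amalgam spaces with the weights $\omega_F(z)=\|T_z\|_{\LL(F)}$ and $\widetilde\nu_F(\zeta)=\max\{1,\|M_{-\zeta}\|_{\LL(F)}\}$; a check denotes reflection.

\begin{theorem}[{\cite[Theorem 6.6 and Corollary 6.7]{D-P}}]\label{main}
Let $F$ be a TMIB or a DTMIB on $\R^{2n}$, and let
$$
\psi\in\MM[W(\FF L^1_{\check{\widetilde\nu}_F},L^1_{\check\omega_F})],\qquad \gamma\in\MM[W(\FF L^1_{\widetilde\nu_F},L^1_{\omega_F})].
$$
\begin{itemize}
\item[$(i)$] The analysis operator $C_\psi f=(V_\psi f(\lambda))_{\lambda\in\Lambda}$ maps $\MM^F$ continuously into $F^\sigma_d(\Lambda)$.
\item[$(ii)$] The synthesis operator $D_\gamma c=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)\gamma$ maps $F^\sigma_d(\Lambda)$ continuously into $\MM^F$. The series is Ces\`aro summable in the norm of $\MM^F$ for a TMIB, and in the weak-$\ast$ topology of $\MM^F$ for a DTMIB.
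\item[$(iii)$] If $(\psi,\gamma)$ is a pair of dual windows on $\Lambda$, then $D_\gamma C_\psi$ is the identity on $\MM^F$, and $f\mapsto\|C_\psi f\|_{F^\sigma_d(\Lambda)}$ is an equivalent norm on $\MM^F$.
\end{itemize}
\end{theorem}

The proof in \cite{D-P}, the only earlier one known to us, first makes $F$ a module over the Fourier image of a weighted measure algebra, and shows by Poisson summation that certain periodisations are multipliers of $F$ \cite[Subsection 3.2]{D-P}. Four separate arguments follow. Partitions of unity give the independence of $\chi$ and the synthesis bound \cite[Theorem 5.2 and Proposition 5.7]{D-P}. An integral formula for sampled twisted convolutions gives the analysis bound \cite[Proposition 5.10 and Lemma 5.11]{D-P}. A vector-valued Fej\'er theorem gives the summability \cite[Theorem 5.19]{D-P}. The DTMIB are carried along by means of weak-$\ast$ Pettis integrals.

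We replace these steps by one estimate for the finite rank operators
$$
P^{\Phi,\Psi}_NG=\sum_{\lambda\in\Lambda}a_N(\lambda)\,(G,T^\sigma_\lambda\Psi)\,T^\sigma_\lambda\Phi
$$
on $F$, where the $a_N(\lambda)$ are the Ces\`aro weights. The inversion formula for the STFT, applied on $\R^{2n}$ rather than on $\R^n$, writes $P^{\Phi,\Psi}_N$ as an integral of time-frequency shifts whose density is $V_\Psi\Phi$ times a Fej\'er kernel. This kernel is non-negative and has mean one, so the triangle inequality bounds $P^{\Phi,\Psi}_N$ uniformly in $N$. Absolute values are placed on the density and never on $G$, which is why solidity is not needed. The operators obviously converge on Schwartz functions, hence they converge everywhere, and the case of a DTMIB follows by taking adjoints. The choice $\Phi=\chi$ now gives part $(i)$, the choice $\Psi=\chi$ gives part $(ii)$, and the symmetry between $\Phi$ and $\Psi$ gives part $(iii)$.

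The ingredients of this argument are known. Our formula for $P^{\Phi,\Psi}_N$ is the spreading representation of a Gabor multiplier, as computed by D\"orfler and Torr\'esani \cite[Subsection 2.4]{D-T}; see also \cite{F-K}. Its limit as $N\to\infty$ is a form of Janssen's representation \cite{Janssen,J-L}, and Garello and Morando \cite{G-M} have used expansions of that type to bound Gabor frame operators on time-frequency invariant Banach spaces. Lemma \ref{minimal} is Feichtinger's minimality argument \cite{Feichtinger1981}, and \eqref{window} is the usual change of window estimate \cite[Lemma 11.3.3]{Grochenig}. Non-solid coefficient spaces and Fej\'er means also occur in Gabor analysis on amalgam spaces \cite{G-H-O,B-C-K-O-R}. From \cite{D-P} we take the space $F^\sigma_d(\Lambda)$, the idea of transferring the problem to twisted translates in $F$, and the idea of viewing $F^\sigma_d(\Lambda)$ as a retract of $F$, but we do not rely on any result proved there. Our contribution is the observation that a direct estimate of the Ces\`aro means, with two free windows, proves the whole theorem.

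Sections \ref{sect-notation} and \ref{sect-TMIB} contain the definitions and the standard facts that we use. The estimate is proved in Section \ref{sect-twisted}. In Section \ref{sect-Gabor} we deduce Theorem \ref{main} and identify its window classes.

\section{Notation}\label{sect-notation}
The spaces $\DD$, $\SSS$, $\DD'$ and $\SSS'$ have their usual meaning, and limits of distributions are weak-$\ast$ limits. We put $(f,h)=\langle f,\overline h\rangle$ if $f,h\in L^2$, or if one of them is in $\SSS$ and the other in $\SSS'$. Further, $\check f(t)=f(-t)$ and $\widehat f(\xi)=\int f(t)e^{-2\pi i t\cdot\xi}\dd t$. The value of a constant $C$ may change between occurrences.

For $z=(x,\xi)\in\R^{2n}$ let $T_xf(t)=f(t-x)$, $M_\xi f(t)=e^{2\pi i t\cdot\xi}f(t)$ and $\pi(z)=M_\xi T_x$. The STFT is $V_\psi f(z)=(f,\pi(z)\psi)$. We have
\begin{equation}\label{comm}
M_\xi T_x=e^{2\pi i x\cdot\xi}T_xM_\xi,\qquad\mbox{and hence}\qquad |(\pi(s)f,\pi(z)\psi)|=|V_\psi f(z-s)|.
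\end{equation}

We need two facts about the STFT. The first is the orthogonality relation \cite[Theorem 3.2.1]{Grochenig}, written as an inversion formula:
\begin{equation}\label{inversion}
(G,\Psi)\,\Phi=\int_{\R^{2n}}V_\Psi\Phi(z)\,\pi(z)G\dd z\quad\mbox{weakly in }L^2,\qquad G,\Phi,\Psi\in L^2(\R^n).
\end{equation}
The second concerns a window $g\in\SSS(\R^n)$ with $\|g\|_{L^2}=1$ \cite[Section 11.2]{Grochenig}. Both $V_g$ and its adjoint $V_g^*$ map $\SSS$ into $\SSS$ and $\SSS'$ into $\SSS'$ continuously, and $V_g^*V_g=\id$ on $\SSS'(\R^n)$. Thus
\begin{equation}\label{parseval}
(V_gf,V_gh)=(f,h),\qquad f\in\SSS'(\R^n),\ h\in\SSS(\R^n).
\end{equation}

\section{Translation-modulation invariant Banach spaces}\label{sect-TMIB}
\subsection{Definition and duality}
The following notions come from \cite{D-P-P-V}.

\begin{definition}
A \emph{TMIB} on $\R^n$ is a Banach space $E$ with continuous dense inclusions $\SSS(\R^n)\hookrightarrow E\hookrightarrow\SSS'(\R^n)$ on which all $T_x$ and $M_\xi$ act boundedly, in such a way that
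$$
\omega_E(x)=\|T_x\|_{\LL(E)}\qquad\mbox{and}\qquad\nu_E(\xi)=\|M_{-\xi}\|_{\LL(E)}
$$
grow at most polynomially. A \emph{DTMIB} is the dual $E=E_0'$ of a TMIB $E_0$; the functions $\omega_E$ and $\nu_E$ are then defined by the same formulas.
\end{definition}

From now on, \emph{convergence in $E$ means norm convergence for a TMIB and weak-$\ast$ convergence for a DTMIB}. If a space is of both kinds, we fix one of the two points of view.

It is convenient to make the duality sesquilinear. Let $E^*$ be the space of complex conjugates of the elements of $E'$ if $E$ is a TMIB, and of the elements of $E_0$ if $E=E_0'$ is a DTMIB, with the transported norm. Then one of $E$ and $E^*$ is a TMIB, the other is a DTMIB, and $(E^*)^*=E$. Both spaces lie continuously between $\SSS$ and $\SSS'$. The pairing $(G,H)=\langle G,\overline H\rangle$ on $E\times E^*$ agrees with that of Section \ref{sect-notation} when $G$ or $H$ is in $\SSS$, and each of the two spaces norms the other. If $G_N\to G$ in $E$, then $(G_N,H)\to(G,H)$ for all $H\in E^*$; in particular, $G_N\to G$ in $\SSS'$.

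The adjoints of $T_x$ and $M_\xi$ for this pairing are $T_{-x}$ and $M_{-\xi}$. Therefore, the weight
$$
v_E(x,\xi):=\omega_E(x)\nu_E(-\xi)\qquad\mbox{satisfies}\qquad v_{E^*}=\check v_E.
$$
It is submultiplicative and polynomially bounded. It is also measurable, since for a TMIB the density of $\SSS$ makes $\omega_E$ and $\nu_E$ suprema of continuous functions. Finally, taking $k$-th roots in $1\le\omega_E(x)^k\omega_E(-kx)$ and letting $k\to\infty$ shows that $\omega_E\ge1$. Likewise $\nu_E\geq1$, so that $\widetilde\nu_E=\max\{1,\nu_E\}=\nu_E$.

\subsection{Amalgam spaces}
Let $E$ be a TMIB or a DTMIB and fix $\chi\in\DD(\R^n)$ with $\|\chi\|_{L^2}=1$. The norm of $\FF L^1_{\nu_E}$ is $\int|\widehat f(-\xi)|\nu_E(\xi)\dd\xi$. The amalgam space
$$
W_E:=W(\FF L^1_{\nu_E},L^1_{\omega_E})
$$
consists of the distributions $\Phi$ that are locally in $\FF L^1_{\nu_E}$ and satisfy
$$
\|\Phi\|_{W_E}:=\int_{\R^n}\|\Phi\,T_x\overline\chi\|_{\FF L^1_{\nu_E}}\omega_E(x)\dd x=\int_{\R^{2n}}|V_\chi\Phi(z)|\,v_E(z)\dd z<\infty.
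$$
It is a Banach space, and another choice of $\chi$ gives an equivalent norm \cite{feich}. As $v_E\geq 1$, we have continuous inclusions $\SSS\subset W_E\subset W(L^\infty,L^1)\subset L^2$. Note that $W_{E^*}=W(\FF L^1_{\check\nu_E},L^1_{\check\omega_E})$. Moreover,
\begin{equation}\label{shift}
\|\pi(z)\|_{\LL(X)}\le v_E(z)\qquad\mbox{for } X=E\mbox{ and for }X=W_E;
\end{equation}
the second case follows from \eqref{comm} and the submultiplicativity of $v_E$.

\begin{lemma}\label{minimal}
The space $W_E$ is continuously included in $E$, and $\SSS(\R^n)$ is dense in $W_E$.
\end{lemma}
\begin{proof}
For $\Phi\in W_E$, formula \eqref{inversion} gives
\begin{equation}\label{atoms}
\Phi=\int_{\R^{2n}}V_\chi\Phi(s)\,\pi(s)\chi\dd s.
\end{equation}
The integrand is a continuous $\SSS$-valued function. Let $X=E$ or $X=W_E$. By \eqref{shift}, the integral converges absolutely in $X$. Hence $\Phi$ lies in the norm closure of $\SSS$ in $X$, and $\|\Phi\|_X\le\|\chi\|_X\|\Phi\|_{W_E}$.
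\end{proof}

\section{The twisted translation and the discrete spaces}\label{sect-twisted}
In this section $E$ is a TMIB or a DTMIB on $\R^n$, $B$ is a real $n\times n$-matrix, and $\Lambda=A\Z^n$ with $A$ an invertible real matrix. The \emph{twisted translation} is $T^B_x=T_xM_{-Bx}$. Two applications of \eqref{comm} give
\begin{equation}\label{twist}
\pi(x,\xi)\,T^B_\lambda=e^{2\pi i\lambda\cdot(\xi+B^tx)}\,T^B_\lambda\,\pi(x,\xi).
\end{equation}

\subsection{Ces\`aro means}
For a positive integer $N$ put
$$
a_N(Am)=\prod_{j=1}^n\max\Big\{0,1-\frac{|m_j|}{N}\Big\},\qquad m\in\Z^n.
$$
A series $\sum_{\lambda\in\Lambda}x_\lambda$ is \emph{Ces\`aro summable} to $x$ if $\sum_{\lambda}a_N(\lambda)x_\lambda\to x$ as $N\to\infty$. Since $0\le a_N\le1$ and $a_N\to1$ pointwise, an absolutely convergent series in a Banach space, or a locally finite series in $\DD'$, is Ces\`aro summable to its ordinary sum.

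The Fej\'er kernel
$$
K_N(\xi):=\sum_{\lambda\in\Lambda}a_N(\lambda)e^{-2\pi i\lambda\cdot\xi}=\frac1{N^n}\Big|\sum_{m\in\{1,\dots,N\}^n}e^{2\pi iAm\cdot\xi}\Big|^2
$$
is non-negative, and its integral over any translate of $Q=(A^t)^{-1}[0,1)^n$ equals $|Q|$. Tiling $\R^n$ with the sets $\mu+Q$, $\mu\in(A^t)^{-1}\Z^n$, we get, for all $N$ and all $y\in\R^n$,
\begin{equation}\label{fejer}
\int_{\R^n}\frac{K_N(\xi+y)}{(1+|\xi|)^{n+1}}\dd\xi\le|Q|\sum_{\mu}\sup_{\xi\in\mu+Q}\frac1{(1+|\xi|)^{n+1}}<\infty.
\end{equation}

Let $\Phi\in W_E$ and $\Psi\in W_{E^*}$. By Lemma \ref{minimal}, $\Phi\in E$ and $\Psi\in E^*$, so that
$$
P^{\Phi,\Psi}_NG:=\sum_{\lambda\in\Lambda}a_N(\lambda)\,(G,T^B_\lambda\Psi)\,T^B_\lambda\Phi
$$
defines a continuous finite rank operator on $E$. In the same way $P^{\Psi,\Phi}_N$ acts on $E^*$, and
\begin{equation}\label{adjoint-N}
(P^{\Phi,\Psi}_NG,H)=(G,P^{\Psi,\Phi}_NH),\qquad G\in E,\ H\in E^*.
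\end{equation}
Theorem \ref{main} will be read off from the next result.

\begin{proposition}\label{key}
For all $\Phi\in W_E$, $\Psi\in W_{E^*}$ and $G\in E$, the limit $P^{\Phi,\Psi}G:=\lim_{N}P^{\Phi,\Psi}_NG$ exists in $E$, and
\begin{equation}\label{bound}
\|P^{\Phi,\Psi}G\|_E\le\sup_N\|P^{\Phi,\Psi}_NG\|_E\le C\|\Phi\|_{W_E}\|\Psi\|_{W_{E^*}}\|G\|_E
\end{equation}
with $C$ independent of $\Phi$, $\Psi$ and $G$. Furthermore,
\begin{equation}\label{adjoint}
(P^{\Phi,\Psi}G,H)=(G,P^{\Psi,\Phi}H),\qquad H\in E^*.
\end{equation}
\end{proposition}

\begin{proof}
STEP I: \emph{The uniform bound for a TMIB.} By \eqref{twist}, and because $T^B_\lambda$ is unitary on $L^2$,
$$
V_{T^B_\lambda\Psi}(T^B_\lambda\Phi)(x,\xi)=e^{-2\pi i\lambda\cdot(\xi+B^tx)}\,V_\Psi\Phi(x,\xi).
$$
Let $G\in\SSS(\R^n)$. Applying \eqref{inversion} to each of the finitely many terms of $P^{\Phi,\Psi}_NG$, we obtain
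\begin{equation}\label{spreading}
P^{\Phi,\Psi}_NG=\int_{\R^{2n}}k_N(z)\,V_\Psi\Phi(z)\,\pi(z)G\dd z,\qquad k_N(x,\xi):=K_N(\xi+B^tx)\ge0.
\end{equation}
In view of \eqref{shift} and the density of $\SSS(\R^n)$ in $E$, the second inequality in \eqref{bound} follows once we show that, for all $N$,
\begin{equation}\label{scalar}
\int_{\R^{2n}}k_N(z)\,|V_\Psi\Phi(z)|\,v_E(z)\dd z\le C\|\Phi\|_{W_E}\|\Psi\|_{W_{E^*}}.
\end{equation}
Put $\Theta=|V_\chi\chi|\,v_E$. Since $V_\chi\chi$ is a Schwartz function, we have $\Theta(x,\xi)\le C(1+|x|)^{-n-1}(1+|\xi|)^{-n-1}$. Integrating first in $\xi$ and using \eqref{fejer}, we find that
\begin{equation}\label{theta}
\sup_{N}\sup_{w\in\R^{2n}}\int_{\R^{2n}}k_N(z+w)\,\Theta(z)\dd z<\infty.
\end{equation}
Now expand both $\Phi$ and $\Psi$ in $V_\Psi\Phi(z)=(\Phi,\pi(z)\Psi)$ by means of \eqref{atoms}; these integrals converge absolutely in $L^2$. By \eqref{comm} and the inequality $v_E(z)\le v_E(s)v_{E^*}(u)v_E(z-s+u)$,
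\begin{equation}\label{window}
|V_\Psi\Phi(z)|v_E(z)\le\iint|V_\chi\Phi(s)|v_E(s)\,|V_\chi\Psi(u)|v_{E^*}(u)\,\Theta(z-s+u)\dd s\dd u.
\end{equation}
Multiply by $k_N(z)$ and integrate in $z$. Then \eqref{theta}, with $w=s-u$, gives \eqref{scalar}.

STEP II: \emph{Convergence for a TMIB.} If $G,\Phi,\Psi\in\SSS(\R^n)$, then $|(G,T^B_\lambda\Psi)|=|V_\Psi G(\lambda,-B\lambda)|$ decreases rapidly in $\lambda$, whereas $\|T^B_\lambda\Phi\|_E$ grows at most polynomially. So $\sum_\lambda(G,T^B_\lambda\Psi)T^B_\lambda\Phi$ converges absolutely in $E$, and its Ces\`aro means converge. By Step I, the real-trilinear mappings $(G,\Phi,\Psi)\mapsto P^{\Phi,\Psi}_NG$ on $E\times W_E\times W_{E^*}$ have uniformly bounded norms. They converge on $\SSS\times\SSS\times\SSS$, which is dense by Lemma \ref{minimal}. Hence they converge everywhere, and \eqref{bound} holds.

STEP III: \emph{Duality.} If $E$ is a DTMIB, Steps I and II apply to the operators $P^{\Psi,\Phi}_N$ on the TMIB $E^*$. By \eqref{adjoint-N}, the operators $P^{\Phi,\Psi}_N$ have the same norms, and $(P^{\Phi,\Psi}_NG,H)$ converges for every $H\in E^*$. This gives the weak-$\ast$ limit and \eqref{bound}. For both kinds of spaces, \eqref{adjoint} follows by letting $N\to\infty$ in \eqref{adjoint-N}.
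\end{proof}

\subsection{Discrete spaces associated to TMIB and DTMIB}
Assume from now on that the translates $T_\lambda\chi$, $\lambda\in\Lambda$, have pairwise disjoint supports. We keep the normalisation $\|\chi\|_{L^2}=1$, which only rescales the norm below.

\begin{definition}[{\cite[Definition 5.1]{D-P}}]
For $c\in\C^\Lambda$ let $S_\chi c$ be the locally finite sum $\sum_{\lambda\in\Lambda}c_\lambda T^B_\lambda\chi$. The space $E^B_d(\Lambda)$ consists of all $c$ with $S_\chi c\in E$, and is normed by $\|S_\chi c\|_E$.
\end{definition}

\begin{corollary}\label{discrete}
Let $\Phi\in W_E$ and $\Psi\in W_{E^*}$.
\begin{itemize}
\item[$(i)$] The operator $R_\Psi G:=((G,T^B_\lambda\Psi))_{\lambda\in\Lambda}$ maps $E$ continuously into $E^B_d(\Lambda)$.
\item[$(ii)$] For $c\in E^B_d(\Lambda)$, the series $\sum_{\lambda\in\Lambda}c_\lambda T^B_\lambda\Phi$ has a Ces\`aro sum $S_\Phi c$ in $E$, and $S_\Phi:E^B_d(\Lambda)\to E$ is continuous.
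\item[$(iii)$] The space $E^B_d(\Lambda)$ is complete and, up to equivalence of norms, does not depend on $\chi$.
\end{itemize}
\end{corollary}
\begin{proof}
$(i)$ The Ces\`aro means of the locally finite series $S_\chi R_\Psi G$ are $P^{\chi,\Psi}_NG$. Hence $S_\chi R_\Psi G=P^{\chi,\Psi}G\in E$, and \eqref{bound} applies.

$(ii)$ The disjointness of the supports gives $(S_\chi c,T^B_\lambda\chi)=c_\lambda$. Hence the Ces\`aro means of the series are $P^{\Phi,\chi}_NS_\chi c$, and Proposition \ref{key} applies.

$(iii)$ If $\chi_1$ is another admissible function, then $(ii)$ with $\Phi=\chi_1$ yields $\|S_{\chi_1}c\|_E\le C\|S_\chi c\|_E$, and the roles of $\chi$ and $\chi_1$ can be exchanged. Since $R_\chi S_\chi=\id$, the isometry $S_\chi$ maps $E^B_d(\Lambda)$ onto the closed subspace $\ker(\id-S_\chi R_\chi)$ of $E$.
\end{proof}

\section{Gabor frame characterisations of modulation spaces}\label{sect-Gabor}
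Let $F$ be a TMIB or a DTMIB on $\R^{2n}$ and let $\Lambda$ be a lattice in $\R^{2n}$. We use Sections \ref{sect-TMIB} and \ref{sect-twisted} in dimension $2n$, with $E=F$ and $B(x,\xi)=(0,x)$. Then $T^B=T^\sigma$ and $F^B_d(\Lambda)=F^\sigma_d(\Lambda)$.

\subsection{Modulation spaces and dual windows}
Fix $g\in\SSS(\R^n)$ with $\|g\|_{L^2}=1$. By \eqref{comm},
\begin{equation}\label{covariance}
V_g(\pi(z)f)=T^\sigma_zV_gf,\qquad f\in\SSS'(\R^n),\ z\in\R^{2n}.
\end{equation}

\begin{definition}[\cite{D-P-P-V}]
The \emph{modulation space} $\MM^F=\MM[F]$ consists of all $f\in\SSS'(\R^n)$ with $V_gf\in F$, and is normed by $\|V_gf\|_F$.
\end{definition}

Up to equivalence of norms, this space does not depend on $g$ \cite[Corollaries 4.5 and 4.6]{D-P-P-V}. In our notation, the two window classes of Theorem \ref{main} are $\MM[W_{F^*}]$ and $\MM[W_F]$.

Written sesquilinearly, the duality of modulation spaces from \cite[Theorem 4.8]{D-P-P-V} is the pairing $(V_gf,V_gh)$ of $f\in\MM^F$ with $h\in\MM^{F^*}$. We need it only to give two terms in Theorem \ref{main} the meaning that they have in \cite{D-P}. First, if $F$ is a DTMIB, this pairing defines the weak-$\ast$ topology of $\MM^F$. We extend our convention on convergence to $\MM^F$; for both kinds of spaces, $V_gf_N\to V_gf$ in $F$ then implies $f_N\to f$ in $\MM^F$. Secondly, for $f\in\MM^F$ and $\psi\in\MM^{F^*}$, the value $V_\psi f(z)$ is defined by pairing $f$ with $\pi(z)\psi$. By \eqref{covariance}, this reads
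\begin{equation}\label{rough}
V_\psi f(z)=(V_gf,T^\sigma_zV_g\psi).
\end{equation}
This covers all $\psi\in\MM[W_{F^*}]$ by Lemma \ref{minimal}, and it is the usual STFT for $\psi\in\SSS(\R^n)$ by \eqref{parseval}.

Finally, $\psi,\gamma\in L^2(\R^n)$ form a \emph{pair of dual windows} on $\Lambda$ if the analysis operators $C_\psi,C_\gamma:L^2(\R^n)\to\ell^2(\Lambda)$ are bounded and $C_\gamma^*C_\psi=\id$. Here $C_\gamma^*c=\sum_\lambda c_\lambda\pi(\lambda)\gamma$. Taking adjoints, we then also have $C_\psi^*C_\gamma=\id$.

\subsection{Continuity of the Gabor frame operators}
The following theorem and its corollary together make up Theorem \ref{main}.

\begin{theorem}\label{operators}
Let $\psi\in\MM[W_{F^*}]$ and $\gamma\in\MM[W_F]$.
\begin{itemize}
\item[$(i)$] The operator $C_\psi$ maps $\MM^F$ continuously into $F^\sigma_d(\Lambda)$.
\item[$(ii)$] For $c\in F^\sigma_d(\Lambda)$, the series $\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)\gamma$ has a Ces\`aro sum $D_\gamma c$ in $\MM^F$, and $D_\gamma:F^\sigma_d(\Lambda)\to\MM^F$ is continuous.
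\end{itemize}
\end{theorem}
\begin{proof}
Put $\Psi=V_g\psi\in W_{F^*}$ and $\Phi=V_g\gamma\in W_F$.

$(i)$ By \eqref{rough}, $C_\psi=R_\Psi V_g$. Apply Corollary \ref{discrete}$(i)$.

$(ii)$ Let $f_N$ be the Ces\`aro means of the series. By \eqref{covariance} and Corollary \ref{discrete}$(ii)$, $V_gf_N\to S_\Phi c$ in $F$, and therefore in $\SSS'$. It follows that $f_N=V_g^*V_gf_N$ tends to $f:=V_g^*S_\Phi c$ in $\SSS'$, whence $V_gf=S_\Phi c$. Thus $f\in\MM^F$, $f_N\to f$ in $\MM^F$, and $\|f\|_{\MM^F}=\|S_\Phi c\|_F\le C\|c\|_{F^\sigma_d(\Lambda)}$.
\end{proof}

\begin{corollary}\label{expansion}
Suppose that $\psi\in\MM[W_{F^*}]$ and $\gamma\in\MM[W_F]$ form a pair of dual windows on $\Lambda$. Then every $f\in\MM^F$ is the Ces\`aro sum in $\MM^F$ of $\sum_{\lambda\in\Lambda}V_\psi f(\lambda)\pi(\lambda)\gamma$, and
$$
\|D_\gamma\|^{-1}\|f\|_{\MM^F}\le\|(V_\psi f(\lambda))_{\lambda\in\Lambda}\|_{F^\sigma_d(\Lambda)}\le\|C_\psi\|\,\|f\|_{\MM^F},
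$$
where $\|C_\psi\|$ and $\|D_\gamma\|$ are the norms of the operators in Theorem \ref{operators}.
\end{corollary}
\begin{proof}
With $\Psi$ and $\Phi$ as above, we have $V_gD_\gamma C_\psi=S_\Phi R_\Psi V_g=P^{\Phi,\Psi}V_g$ on $\MM^F$. Let $h\in\SSS(\R^n)$. The functions $h_N=C_\psi^*(a_NC_\gamma h)$ converge in $L^2$ to $C_\psi^*C_\gamma h=h$, and $V_gh_N=P^{\Psi,\Phi}_NV_gh$ by \eqref{parseval} and \eqref{covariance}. Hence $P^{\Psi,\Phi}V_gh=V_gh$. For $f\in\MM^F$, \eqref{parseval} and \eqref{adjoint} now give
$$
(D_\gamma C_\psi f,h)=(P^{\Phi,\Psi}V_gf,V_gh)=(V_gf,P^{\Psi,\Phi}V_gh)=(V_gf,V_gh)=(f,h).
$$
So $D_\gamma C_\psi f=f$, and both assertions follow from Theorem \ref{operators}.
\end{proof}

\subsection{The window classes}
We close with a description of the admissible windows, which was not needed above. Let $M^{1,1}_w=\MM[L^1_w]$ and
$$
\sigma_F(z)=v_F(z,-Bz)=\omega_F(x,\xi)\,\nu_F(0,x),\qquad z=(x,\xi)\in\R^{2n}.
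$$
The inclusions $\supseteq$ below appear in \cite[Remark 6.8]{D-P}, where equality is discussed under the assumption $\nu_F(0,\cdot)=1$. No such assumption is necessary. For related estimates of time-frequency representations in weighted $M^{1,1}$-norms, see \cite{C-G}.

\begin{proposition}
We have $\MM[W_F]=M^{1,1}_{\sigma_F}$ and $\MM[W_{F^*}]=M^{1,1}_{\check\sigma_F}$, with equivalent norms.
\end{proposition}
\begin{proof}
Since $\sigma_{F^*}=\check\sigma_F$, it is enough to prove the first identity. Put $\Gamma=V_gg\in\SSS(\R^{2n})$. If $\gamma\in M^{1,1}_{\sigma_F}\subset L^2$, then \eqref{inversion} and \eqref{covariance} give $V_g\gamma=\int V_g\gamma(z)\,T^\sigma_z\Gamma\dd z$. By \eqref{shift}, this integral converges absolutely in $W_F$, and $\|V_g\gamma\|_{W_F}\le\|\Gamma\|_{W_F}\|\gamma\|_{M^{1,1}_{\sigma_F}}$.

Conversely, let $\Phi=V_g\gamma\in W_F$. Inserting \eqref{atoms} into $V_g\gamma(z)=(\Phi,T^\sigma_z\Gamma)$, we get
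$$
|V_g\gamma(z)|\,\sigma_F(z)\le\int_{\R^{4n}}|V_\chi\Phi(s)|\,v_F(s)\,\big(|V_\Gamma\chi|\,v_F\big)\big((z,-Bz)-s\big)\dd s.
$$
For $s=(s_1,s_2)\in\R^{2n}\times\R^{2n}$, the last factor is at most $C(1+|z-s_1|)^{-2n-1}$. Integration in $z$ yields $\|\gamma\|_{M^{1,1}_{\sigma_F}}\le C\|\Phi\|_{W_F}$.
\end{proof}

\end{document}
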